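# The optimal rate of greedy coordinate descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nutini et al. showed that the Gauss–Southwell rule improves on random coordinate selection because it works in the ℓ₁ geometry. For accelerated methods, the best greedy guarantees have only matched the random ones. We show that the minimax error of deterministic coordinate methods with free access to the full gradient is

$$\Theta\big(L\|x^*\|_1^2\,\min\{1/k,\ n/k^2\}\big)$$

after $k\le cn^2/\log n$ coordinate updates in dimension $n$. The upper bound comes from a new, fully greedy accelerated method. It improves the error bound of accelerated random coordinate descent by a factor of up to $n$. We also prove the conjecture of Nutini et al. that the proximal GS-q rule has rate $1-\mu_1/L$ for every separable convex regularizer, and we accelerate that rule without increasing its amortized cost per step.

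## 1. Introduction

Let $n\ge2$. Throughout, $f:\mathbb R^n\to\mathbb R$ is convex and differentiable, with

$$|\nabla_if(x+te_i)-\nabla_if(x)|\le L_i|t|,\qquad 0<L_i\le L .$$

Methods start at $0$, $x^*$ is a minimizer of the objective, and $\|\cdot\|$ is the Euclidean norm. If $f$ is strongly convex, $\mu_1$ and $\mu_2$ are its moduli in the ℓ₁ and ℓ₂ norms. They satisfy $\mu_2/n\le\mu_1\le\mu_2$.

### 1.1 Previous results

**Random selection.** Nesterov [17] analyzed random coordinate descent and accelerated it; see also [2, 7, 13, 18]. With sampling probabilities $p_i$, the accelerated expected error is

$$O\Big(k^{-2}\sum_i L_i(x_i^*)^2/p_i^2\Big)\tag{1}$$

[20]. Uniform sampling gives $O(n^2L\|x^*\|^2/k^2)$.

**Greedy selection.** The Gauss–Southwell (GS) rule updates the coordinate with the largest $|\nabla_if|$. Nutini et al. [19] proved the rate $1-\mu_1/L$, compared with $1-\mu_2/(nL)$ for random selection.

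Lu, Freund and Mirrokni [15] and Locatello et al. [14] obtained acceleration by combining a greedy step with a random step. Their worst-case bound is that of random selection. The fully greedy method of [15] has a guarantee only under an additional condition on its trajectory. Song et al. [21] accelerate in the ℓ₁ geometry but update many coordinates at once. For bilinear problems, randomized variance reduction gives related trade-offs in this geometry [4].

**Composite problems.** For $F=f+\sum_ig_i(x_i)$, Nutini et al. [19, §8] asked whether the GS-q rule of Tseng and Yun [23] has rate $1-\mu_1/L$. Karimireddy et al. [12] proved $(1-\mu_1/L)^{\lceil k/2\rceil}$ for ℓ₁ regularization with a modified update, and a similar bound for box constraints.

**Lower bounds.** Sparsity gives an $\Omega(1/k)$ bound for $k\le n/2$ [11]. Recent bounds of order $n\sqrt{L\|x^*\|^2/\varepsilon}$ hold when each query returns one function value [6, 24]. They do not apply to greedy methods, which see the whole gradient.

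### 1.2 New results

The number of coordinate updates sufficient to halve the error on a strongly convex function is, up to constants:

| | random | greedy |
|---|---|---|
| plain | $nL/\mu_2$ [17] | $L/\mu_1$ [19] |
| accelerated | $n\sqrt{L/\mu_2}$ [17] | $\sqrt{nL/\mu_1}$ (this paper) |

**Theorem 1 (accelerated Gauss–Southwell).** Let $p$ be a positive probability vector, and let $\rho\ge\sum_i\sqrt{L_i/p_i}\,|x_i^*|$. The deterministic method AGS of Section 2 makes two greedy coordinate updates per iteration and satisfies

$$f(x_k)-f^*\le\frac{4000\pi\rho^2}{k(k+1)} .$$

In particular, if $\|x^*\|_1\le R$, uniform $p$ gives error $O(nLR^2/k^2)$. If $f$ is strongly convex, $O(\sqrt{nL/\mu_1})$ iterations halve any given upper bound on the error.

By Cauchy–Schwarz, $\big(\sum_i\sqrt{L_i/p_i}\,|x^*_i|\big)^2\le\sum_iL_i(x_i^*)^2/p_i^2$. So, up to an absolute constant, Theorem 1 is at least as good as (1) for every sampling distribution. Apart from the gradient, an iteration takes $O(n)$ scalar operations. For dense quadratics the whole iteration costs $O(n)$, as a random coordinate step does.

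To state optimality we use a broad model.

**Definition.** A *coordinate method with memory $r$* keeps subspaces $V_0=\{0\},V_1,\dots$ of dimension at most $r$. In step $j$ it does the following:

- it evaluates $f$ and the full gradient at up to $n$ adaptively chosen points of $V_{j-1}$;
- it picks an index $i_j$ and a subspace $V_j\subseteq V_{j-1}+\mathbb Re_{i_j}$.

After $k$ steps it outputs a point $\hat x\in V_k$. Its choices may depend on everything it has seen. Computation and auxiliary storage are unlimited.

Ordinary coordinate descent has memory 1 under any selection rule. Momentum methods, including AGS, have memory 2.

**Theorem 2 (lower bound).** There are absolute constants $c,n_0>0$ with the following property. Let $n\ge n_0$, $n/2\le k\le cn^2/\log n$, and $L,R_2>0$. For every deterministic coordinate method with memory at most $n/1000$:

(a) some convex $f$ with $L$-Lipschitz gradient and $\|x^*\|\le R_2$ has $f(\hat x)-f^*\ge c\,n^2LR_2^2/k^2$;

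(b) some $f$ with $L$-Lipschitz gradient and $\mu_2\ge cLn^2/k^2$ has $f(\hat x)-f^*\ge\frac14(f(0)-f^*)>0$.

Since $\mu_1\ge\mu_2/n$, part (b) shows that the count $\sqrt{nL/\mu_1}$ is optimal in this range. Let $\mathcal F(L,R)$ be the class of our functions $f$ that have a minimizer with $\|x^*\|_1\le R$.

**Corollary 3 (minimax rate).** Let $n\ge n_0$, $2\le r\le n/1000$ and $1\le k\le cn^2/\log n$. The minimax error on $\mathcal F(L,R)$ of deterministic $k$-step coordinate methods with memory $r$ is

$$\Theta\big(LR^2\min\{1/k,\ n/k^2\}\big).$$

The range of $k$ is optimal up to a factor $O(\log^2n)$. Indeed, the centre-of-gravity method [16], at $n$ steps per query, has error $O(LR^2)e^{-\Omega(k/n^2)}$. Section 3.5 also gives a polynomial separation between greedy and random selection.

Now let $F=f+g$, where $g(x)=\sum_ig_i(x_i)$ and each $g_i$ is closed, proper and convex. For $x\in\operatorname{dom}g$ put

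$$\phi_i(t)=t\nabla_if(x)+g_i(x_i+t)-g_i(x_i).$$

The *GS-q step* is $x^+=x+te_i$, where $(i,t)$ minimizes $\phi_i(t)+Lt^2/2$.

**Theorem 4 (the GS-q conjecture).** If $f$ is $\mu_1$-strongly convex in the ℓ₁ norm, every GS-q step satisfies

$$F(x^+)-F^*\le(1-\mu_1/L)\,(F(x)-F^*).$$

**Theorem 5 (accelerated GS-q).** Suppose $\|x^*\|_1\le R$ and $F(0)-F^*\le\Delta<\infty$. A deterministic method reaches error $\varepsilon$ in $O(nT\log(nT))$ GS-q steps, where

$$T=O\Big(\log\Big(2+\frac{n\Delta}{LR^2}\Big)+\sqrt{\frac{LR^2}{n\varepsilon}}\,\log n\Big).$$

Up to logarithms this is $n+\sqrt{nLR^2/\varepsilon}$ steps. Consecutive gradients are evaluated at points that differ in one coordinate. If $f$ is strongly convex, $O(\sqrt{nL/\mu_1}\log^2(L/\mu_1))$ steps halve any given upper bound on the error.

**Scope.** Theorem 2 concerns deterministic methods. We do not know whether a randomized method that also sees the full gradient can do better. The accelerated methods take a radius bound as input, and we have not optimized their constants.

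## 2. Accelerated Gauss–Southwell

The method couples a GS step with a mirror step, as in [1]. The mirror step is dense, so we use it only as a target and follow it one coordinate at a time, in the spirit of error feedback [22]. The GS step pays for the lag. The mirror map grows like $|z|^{2/3}$ after subtracting a multiple of $|z|$. As in minimax bandit algorithms [3], such a power avoids the logarithm that entropy would cost.

Replace $f$ by $x\mapsto\rho^{-2}f(\rho\operatorname{diag}(L_i)^{-1/2}x)$. We may then assume

$$L_i=1,\qquad \|x^*\|_1\le\sum_i|x_i^*|/\sqrt{p_i}\le1 .$$

On the box $\mathcal Q=\{q:|q_i|<\pi/(2\sqrt{p_i})\text{ for all }i\}$ define the map $\tau$ coordinatewise by

$$\tau_i(q_i)=\sqrt{p_i}\tan(\sqrt{p_i}\,q_i),\qquad\text{so that}\quad \tau_i'=p_i+\tau_i^2 .$$

Powers of vectors are taken coordinatewise. Let $a_k=(k+1)/4000$ and $A_k=\sum_{j<k}a_j=k(k+1)/8000$.

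**Algorithm AGS.** Start with $x_0=q_0=w_0=v_0=0$. For $k=0,1,\dots$:

1. Set $y_k=(A_kx_k+a_kv_k^3)/A_{k+1}$ and $G_k=\nabla f(y_k)$.
2. Choose $i$ maximizing $|G_{k,i}|$ and set $x_{k+1}=y_k-G_{k,i}e_i$.
3. Set $q_{k+1}=q_k-a_kG_k$ and $w_{k+1}=\tau(q_{k+1})$.
4. Choose $j$ maximizing $|w_{k+1,j}-v_{k,j}|$. Obtain $v_{k+1}$ from $v_k$ by replacing coordinate $j$ with $w_{k+1,j}$.

An iteration is two steps of a coordinate method whose subspace is $\operatorname{span}(x_k,v_k^3)$. For a quadratic, one maintains the products of the Hessian with these two vectors in time $O(n)$.

**Proof of Theorem 1.** Define the convex function $K(q)=\sum_i\int_0^{q_i}\tau_i(s)^3\,ds$ on $\mathcal Q$. With $w=\tau(q)$ we have $\nabla K(q)=w^3$. Substitution and Jensen's inequality give

$$K(q)=\frac12\sum_i\Big(w_i^2-p_i\log\Big(1+\frac{w_i^2}{p_i}\Big)\Big)\ge\frac12\big(\|w\|^2-\log(1+\|w\|^2)\big)\ge0.\tag{2}$$

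Let $E_k=A_k(f(x_k)-f^*)$ and

$$\Phi_k=E_k+K(q_k)+\|w_k-v_k\|^2-\langle q_k,x^*\rangle .$$

We prove by induction that $q_k\in\mathcal Q$ and $\Phi_k\le0$. This holds for $k=0$. Assume it for $k$.

*Bounds at time $k$.* Since $q_k\in\mathcal Q$, we have $\langle q_k,x^*\rangle\le\pi/2$. Hence

$$E_k+K(q_k)+\|w_k-v_k\|^2\le\pi/2.\tag{3}$$

Because $5-\log6>\pi$, (2) gives $\|w_k\|\le\sqrt5$. Thus $\|v_k\|\le\sqrt5+\sqrt{\pi/2}\le3.5$ and $\|v_k^3\|_1\le3.5^3\le43$.

*The GS step.* Put $\eta=a_k\|G_k\|_\infty$. By convexity and $A_k(y_k-x_k)=a_k(v_k^3-y_k)$,

$$A_{k+1}(f(y_k)-f^*)\le E_k+a_k\langle G_k,v_k^3-x^*\rangle .$$

Step 2 decreases $f$ by at least $\|G_k\|_\infty^2/2$, and $A_{k+1}/2\ge1000a_k^2$. Therefore

$$E_{k+1}\le E_k+a_k\langle G_k,v_k^3-x^*\rangle-1000\eta^2.\tag{4}$$

Since $E_{k+1}\ge0$, we get $1000\eta^2\le\pi/2+44\eta$, and so $\eta<0.07$.

*The mirror step.* Let $q(s)=q_k-sa_kG_k$ for $0\le s\le1$. As long as $q(s)\in\mathcal Q$ and $\|\tau(q(s))\|\le3$,

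$$\Big\|\frac d{ds}\tau(q(s))\Big\|_1\le\eta\sum_i\big(p_i+\tau_i(q_i(s))^2\big)\le10\eta .$$

On that interval $\|\tau(q(s))\|\le\sqrt5+0.7<3$. As $\|\tau\|$ tends to infinity at the boundary of $\mathcal Q$, both conditions hold on all of $[0,1]$. Thus

$$q_{k+1}\in\mathcal Q,\qquad\|w_{k+1}\|\le3,\qquad\|w_{k+1}-w_k\|_1\le10\eta .$$

By convexity of $K$,

$$K(q_{k+1})-K(q_k)\le-a_k\langle G_k,w_{k+1}^3\rangle.\tag{5}$$

*The lag.* Let $M=\|w_{k+1}-v_k\|_\infty$. From $|\alpha^3-\beta^3|\le\frac32(\alpha^2+\beta^2)|\alpha-\beta|$,

$$a_k\langle G_k,v_k^3-w_{k+1}^3\rangle\le\tfrac32(3.5^2+3^2)\,\eta M\le32\eta M.\tag{6}$$

Step 4 removes the largest entry of $w_{k+1}-v_k$, so

$$\begin{aligned}\|w_{k+1}-v_{k+1}\|^2-\|w_k-v_k\|^2&\le2\langle w_{k+1}-v_k,\,w_{k+1}-w_k\rangle-M^2\\&\le20\eta M-M^2.\end{aligned}\tag{7}$$

Combine (4)–(7). The terms in $x^*$ cancel, leaving

$$\Phi_{k+1}-\Phi_k\le52\eta M-M^2-1000\eta^2\le(26^2-1000)\eta^2\le0 .$$

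This completes the induction. By (3), $f(x_k)-f^*\le\pi/(2A_k)$, which is the stated bound after rescaling.

If $f$ is strongly convex and the error at the starting point is at most $\Delta$, translate that point to $0$ and take $R^2=2\Delta/\mu_1$. The error is then at most $\Delta/2$ once $k^2\ge16000\pi\,nL/\mu_1$. ∎

## 3. The lower bound

We use a resisting oracle [16] with smoothing [10]. The usual construction makes each new gradient orthogonal to all earlier queries. That is impossible here, because the queries soon span $\mathbb R^n$.

Instead, we divide time into phases of about $n/1000$ steps and introduce one new descent direction in each phase. Within a phase the method cannot reach most of that direction, even if it knows it exactly. To keep earlier answers consistent we use a slowly decreasing multiple of a seminorm. A related norm term appears in [8].

### 3.1 Setup

Let $n$ be large, and put

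$$m=\Big\lfloor\frac n{1000}\Big\rfloor,\qquad \ell=\Big\lfloor\frac n{1000\log n}\Big\rfloor,\qquad T=\Big\lceil\frac{k+1}m\Big\rceil .$$

We have $T=O(k/n)$, and $T\le\ell/8$ if $c$ is small enough. Set

$$c_t=1-4t/\ell\in[\tfrac12,1]\quad(0\le t\le T),\qquad \lambda=\frac n{24T}\ge333\log n .$$

Let the method query its output in step $k+1$, and pad its run to $T$ phases of $m$ steps. It makes fewer than $n^3$ queries.

Phase $t$ will produce a vector $w_t$ and a finite set of *slopes* of norm at most 2, one for each query. We use the following notation:

- $W_t=w_1+\dots+w_t$, with $W_0=0$.
- $P_t$ is the orthogonal projection onto $\{w_1,\dots,w_t\}^\perp$, with $P_0=I$.
- $\mathcal A_t$ is the set of slopes from phases $1,\dots,t$.
- $\Pi_E$ is the orthogonal projection onto a subspace $E$.
- $\mathbb R^S$ is the space of vectors supported on $S$.

Define $h_0\equiv-12T$ and

$$h_t(y)=\max\Big\{h_{t-1}(y),\ \max_{a\text{ a slope of phase }t}\langle a,y\rangle-6(t-1)\Big\}.$$

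With each query $x$ we record a point $y$. We maintain $\|W_t\|^2\le2t$ and the following invariant.

**Invariant $I_t$.** For each pair $(x,y)$ recorded in phases $1,\dots,t$, the answer given at $x$ was the value $h_t(y)+\frac12\|x-y\|^2$ and the gradient $x-y$. Moreover,

$$x-y\in\partial h_t(y),\qquad h_t(y)\ge c_t\|P_ty\|-6t .$$

### 3.2 Choosing the new direction

Consider the start of phase $t$. All earlier objects are fixed, including the method's current subspace $V$. Every query of this phase will lie in $V+\mathbb R^S$ for some set $S$ of $m$ coordinates.

Let $U$ be the set of unit vectors $P_{t-1}y/\|P_{t-1}y\|$, over the recorded $y$ with $P_{t-1}y\ne0$. Let

$$\mathcal D=\{u-u':u,u'\in U\cup\{0\}\},$$

so that $|\mathcal D|\le n^6$. Let $\mathcal E$ be the family of subspaces

$$V+\operatorname{span}(w_1,\dots,w_{t-1})+\mathbb R^S+\operatorname{span}(d_1,\dots,d_\ell),\qquad|S|=m,\ d_i\in\mathcal D .$$

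**Lemma 6.** There is a vector $w_t$ such that

(i) $0.9\le\|w_t\|^2\le1.1$ and $\langle w_t,W_{t-1}\rangle\le0.4$;

(ii) $\|\Pi_Ew_t\|\le1/3$ for every $E\in\mathcal E$;

(iii) $\displaystyle\sum_{a\in\mathcal A_{t-1}}e^{-\lambda\langle a,W_t\rangle}\le(1+1/n)\,e^{2\lambda^2/n}\sum_{a\in\mathcal A_{t-1}}e^{-\lambda\langle a,W_{t-1}\rangle}$.

*Proof.* Draw $w_t\sim N(0,I/n)$. The variance of $\langle w_t,W_{t-1}\rangle$ is at most $2T/n\le1/(4000\log n)$. By the standard Gaussian and $\chi^2$ tail bounds, (i) fails with probability $o(1/n)$.

Each $E\in\mathcal E$ has dimension $d\le0.004n$. Since $\mathbb E\,e^{\chi^2_d/4}=2^{d/2}$,

$$\Pr(\|\Pi_Ew_t\|^2>1/9)\le2^{d/2}e^{-n/36}\le e^{-0.026n}.$$

Also $|\mathcal E|\le\binom nm n^{6\ell}\le e^{0.008n+0.006n}$. So (ii) fails with probability at most $e^{-0.012n}$.

Finally, $\mathbb E\,e^{-\lambda\langle a,w_t\rangle}\le e^{2\lambda^2/n}$ when $\|a\|\le2$. By Markov's inequality, (iii) holds with probability at least $1/(n+1)$. For large $n$, all three conditions therefore hold with positive probability. ∎

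Fix such a $w_t$. By (i), $\|W_t\|^2\le2t$. Define the compact convex set of admissible slopes

$$B_t=\{a\in\operatorname{range}P_{t-1}:\ \|a\|\le2,\ \ \langle a,w_t\rangle\ge\tfrac13,\ \ \langle a,u\rangle\le c_{t-1}\text{ for all }u\in U\}.$$

**Lemma 7.** If $|S|=m$ and $x\in V+\mathbb R^S$, then some $a\in B_t$ satisfies $\langle a,x\rangle=c_t\|P_{t-1}x\|$.

*Proof.* Let $u=P_{t-1}x/\|P_{t-1}x\|$. If $P_{t-1}x=0$, take instead any unit vector $u\in\mathbb R^S\cap\operatorname{range}P_{t-1}$; one exists because $m>T$. Let $u_0$ be a point of $U$ nearest to $u$, or $0$ if $U$ is empty. Start with

$$E=V+\operatorname{span}(w_1,\dots,w_{t-1})+\mathbb R^S+\mathbb Ru_0 .$$

This subspace contains $x$, $u$ and $u_0$.

While some $d\in\mathcal D$ satisfies $|\langle\Pi_{E^\perp}w_t,d\rangle|>\|d\|/\sqrt\ell$, add $d$ to $E$. Each addition increases $\|\Pi_Ew_t\|^2$ by more than $1/\ell$. After $\ell-1$ additions, $E$ would still belong to $\mathcal E$ and would violate Lemma 6(ii). So the process stops earlier, with $E\in\mathcal E$.

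Let $w'=\Pi_{E^\perp}w_t$ for the final $E$, and put

$$a=c_tu+w'.$$

Then $a\in\operatorname{range}P_{t-1}$, $\|a\|^2\le2.1$, and $\langle a,x\rangle=c_t\|P_{t-1}x\|$. Since $u\in E$,

$$\langle a,w_t\rangle\ge-\tfrac13+\big(0.9-\tfrac19\big)\ge\tfrac13 .$$

It remains to check the constraints from $U$. Let $u'\in U$ and $s=\|u-u'\|$. By the choice of $u_0$, we have $\|u'-u_0\|\le2s$. The stopping condition gives

$$\langle w',u'\rangle=\langle w',u'-u_0\rangle\le2s/\sqrt\ell .$$

Using $c_t\ge1/2$,

$$\langle a,u'\rangle\le c_t\Big(1-\frac{s^2}2\Big)+\frac{2s}{\sqrt\ell}\le c_t-\frac{s^2}4+\frac{2s}{\sqrt\ell}\le c_t+\frac4\ell=c_{t-1}.\qquad∎$$

### 3.3 Answering the queries

By Lemma 7, $B_t$ is nonempty. During phase $t$ we use the convex 2-Lipschitz function

$$\tilde h(y)=\max\Big\{h_{t-1}(y),\ \max_{a\in B_t}\langle a,y\rangle-6(t-1)\Big\}.$$

Given a query $x$, let $y$ minimize $\tilde h(y)+\frac12\|x-y\|^2$. Return that minimum as the value and $x-y$ as the gradient, and record $(x,y)$.

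We have $x-y\in\partial\tilde h(y)$, so $\|x-y\|\le2$. The subdifferential of a maximum of two finite convex functions is the convex hull of the active subdifferentials. The subdifferential of the support function of $B_t$ is its set of maximizers. Hence there is a maximizer $a\in B_t$ of $\langle\cdot,y\rangle$ for which $x-y$ is a subgradient at $y$ of

$$\max\{h_{t-1},\ \langle a,\cdot\rangle-6(t-1)\}.$$

This $a$ is the slope of the query. The rest of $B_t$ is discarded at the end of the phase.

We now verify $I_t$.

*New pairs.* The function $h_t$ lies between the last displayed function and $\tilde h$, and these two agree at $y$. So $h_t(y)=\tilde h(y)$ and $x-y\in\partial h_t(y)$. Lemma 7 and $\|x-y\|\le2$ give

$$h_t(y)\ge\tilde h(x)-4\ge c_t\|P_{t-1}x\|-6(t-1)-4\ge c_t\|P_ty\|-6t .$$

*Old pairs.* For every $a\in B_t$, the definition of $B_t$ and $I_{t-1}$ give

$$\langle a,y\rangle-6(t-1)\le c_{t-1}\|P_{t-1}y\|-6(t-1)\le h_{t-1}(y).$$

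Thus $h_t(y)=h_{t-1}(y)$. As $h_t\ge h_{t-1}$ everywhere, the subgradient at $y$ is preserved. The lower bound is preserved because $c_t\le c_{t-1}$ and $\|P_ty\|\le\|P_{t-1}y\|$.

### 3.4 Proofs of Theorem 2 and Corollary 3

Let $f(x)=\min_y\{h_T(y)+\frac12\|x-y\|^2\}$. This Moreau envelope is convex and has 1-Lipschitz gradient. It has the same minimizers and minimum as $h_T$. By $I_T$, it agrees with every answer given. So the method, run on $f$, produces the same output $\hat x$, and

$$f(\hat x)\ge-6T .$$

A slope $a$ from phase $t$ has $\langle a,W_t\rangle=\langle a,w_t\rangle\ge1/3$. Applying Lemma 6(iii) in every phase gives

$$\sum_{a\in\mathcal A_T}e^{-\lambda\langle a,W_T\rangle}\le n^3e^{-\lambda/3}(1+1/n)^Te^{2\lambda^2T/n}\le e^{-\lambda/6}.$$

Here we used $2\lambda^2T/n=\lambda/12$ and $en^3\le e^{\lambda/12}$. Therefore $\langle a,W_T\rangle\ge1/6$ for every slope.

It follows that $x^*=-72TW_T$ satisfies $h_T(x^*)=-12T=\min h_T$. We have shown

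$$f^*=-12T,\qquad f(\hat x)-f^*\ge6T,\qquad\|x^*\|^2\le10368\,T^3 .$$

Rescaling the variable and the function, by factors fixed before the interaction, gives error at least $LR_2^2/(1728T^2)$. Since $T=O(k/n)$, this proves (a).

For (b), let $\mu=1/(1728T^2)$. Run the same construction, adding the value and gradient of $\frac\mu2\|x\|^2$ to each answer. The resulting function $f_\mu=f+\frac\mu2\|\cdot\|^2$ is $\mu$-strongly convex and has 2-Lipschitz gradient. It satisfies

$$f_\mu(0)\le0,\qquad f_\mu(\hat x)\ge-6T,\qquad-12T\le\min f_\mu\le-9T .$$

The initial error is positive because $f_\mu(0)=f(0)\ge-6T$; to ensure this, add a query at $0$ in the first phase. The initial error is at most $12T$ and the final error is at least $3T$. Multiplying by $L/2$ proves (b). ∎

**Proof of Corollary 3.** For $k\ge n/2$, apply Theorem 2(a) with $R_2=R/\sqrt n$. For $k\le n/2$, take $f=\frac L2\|x-x^*\|^2$, where $x^*$ has $2k$ entries equal to $R/(2k)$ and the rest zero. The output has at most $k$ nonzero entries, so its error is at least $LR^2/(8k)$.

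For the upper bound when $k\ge n$, run $\lfloor k/2\rfloor$ iterations of AGS. When $k\le n$, use the Frank–Wolfe method on the ℓ₁ ball of radius $R$, which is a coordinate method with memory 1. Writing $x+d$ as a convex combination of the points $x+\|d\|_1\operatorname{sign}(d_i)e_i$ shows that

$$f(x+d)\le f(x)+\langle\nabla f(x),d\rangle+\tfrac L2\|d\|_1^2 .$$

So the curvature constant $C_f$ is at most $4LR^2$. The Frank–Wolfe error is at most $2C_f/(k+2)$ [11, Theorem 1]. ∎

### 3.5 Greedy selection is strictly stronger than random selection

This subsection alone uses a recent theorem of Dorn et al. [6]:

> Let $0<\varepsilon\le LR_2^2/32$. Suppose a randomized algorithm, using exact function values, reaches error $\varepsilon$ with probability at least $2/3$ on every convex quadratic on $\mathbb R^d$ with $L$-Lipschitz gradient and a minimizer of norm at most $R_2$. Then its query budget is at least $\frac d{4096}\min\{d,\sqrt{LR_2^2/\varepsilon}\}$.

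Call a method *oblivious* if it draws indices $i_1,\dots,i_k$ independently of $f$ and observes only $\nabla_{i_j}f(y_j)$, at arbitrary adaptively chosen points $y_j$. This includes cyclic, randomly permuted and randomly sampled coordinate gradient methods, with or without acceleration.

**Corollary 8.** Let $Q=LR^2/\varepsilon\in[216,n^3]$. An oblivious method that reaches error $\varepsilon$ with probability at least $5/6$ on every $f\in\mathcal F(L,R)$ needs $k=\Omega(nQ^{1/3})$ steps. This exceeds the $O(\sqrt{nQ})$ steps of AGS by a factor $\Omega((n^3/Q)^{1/6})$.

*Proof.* Let $d=\lfloor Q^{1/3}\rfloor$ and $R_2=R/\sqrt d$. Given a quadratic $\varphi$ as above, choose a uniformly random set $S$ of $d$ coordinates and run the method on $f(x)=\varphi(x_S)\in\mathcal F(L,R)$.

A partial derivative in $S$ is computed exactly from two values of $\varphi$, and the others are zero. The expected number of indices in $S$ is $kd/n$. Aborting when this number exceeds $6kd/n$ loses probability at most $1/6$. Since $LR_2^2/\varepsilon=Q/d\ge\max\{32,d^2\}$, the cited theorem gives $12kd/n\ge d^2/4096$. ∎

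## 4. The GS-q conjecture

Fix $x\in\operatorname{dom}g$ and let

$$\delta=\delta(x)=-\min_{i,t}\{\phi_i(t)+Lt^2/2\}\ge0 .$$

Coordinate smoothness gives $F(x^+)\le F(x)-\delta$. For any $b>\sqrt{2\delta/L}$ define

$$\chi(t)=\begin{cases}\frac L2(b^2+t^2),&|t|\le b,\\ Lb|t|,&|t|\ge b.\end{cases}$$

We claim that $-\phi_i\le\chi$ for all $i$. For $|t|\le b$ this follows from the definition of $\delta$. For $|t|\ge b$, convexity and $\phi_i(0)=0$ give

$$\phi_i(t)\ge\frac{|t|}b\,\phi_i(b\operatorname{sign}t)\ge-Lb|t|.$$

Also $\chi(t)\le Lb^2/2+Lb|t|$. Letting $b\downarrow\sqrt{2\delta/L}$, we obtain for every $u\in\operatorname{dom}g$

$$\langle\nabla f(x),x-u\rangle+g(x)-g(u)\le n\delta+\sqrt{2L\delta}\,\|x-u\|_1.\tag{8}$$

We will use (8) in Section 5. For the exact rate we remove the term $n\delta$ by rounding.

**Proof of Theorem 4.** Define

$$J(d)=\sum_i\chi(d_i)-\big[f(x+d)-f(x)-\langle\nabla f(x),d\rangle\big].$$

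Since $-\phi_i\le\chi$, we have $F(x)-F(x+d)\le J(d)$ for all $d$.

Fix all coordinates of $d$ except $d_i$. On $[-b,b]$, the derivative of $J$ in $d_i$ is

$$Ld_i-\nabla_if(x+d)+\nabla_if(x).$$

It is nondecreasing by coordinate smoothness. So $J$ is convex in $d_i$ on this interval and is maximized at an endpoint.

Rounding the coordinates in $(-b,b)$ one at a time therefore gives a vector $d'$ with $J(d')\ge J(d)$ and $|d_i'|\ge b$ for all $i$. The point $x+d'$ need not lie in $\operatorname{dom}g$, because $J$ does not involve $g$. By strong convexity,

$$J(d)\le J(d')\le Lb\|d'\|_1-\frac{\mu_1}2\|d'\|_1^2\le\frac{L^2b^2}{2\mu_1}.\tag{9}$$

Letting $b\downarrow\sqrt{2\delta/L}$ gives $F(x)-F^*\le L\delta/\mu_1$. Together with $F(x^+)\le F(x)-\delta$, this proves the theorem. ∎

Taking $d=0$ in (9) also shows that

$$L/\mu_1\ge n.\tag{10}$$

## 5. Accelerated GS-q

We run ordinary GS-q and occasionally change the separable term. The outer loop is a contracting proximal scheme in the sense of Doikov and Nesterov [5], with an entropy-like regularizer similar to that of [9].

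Replace $F$ by $F(Rx)/(LR^2)$, rescaling $\Delta$ and $\varepsilon$ accordingly. Then $L=R=1$. Put $H=2+\log(n+1)\ge3$. Define

$$\omega(v)=\sum_i\int_0^{|v_i|}\log(1+ns)\,ds\quad\text{on }[-1,1]^n,$$

and $\omega=+\infty$ elsewhere. On the cube, $0\le\omega(v)\le\|v\|_1\log(n+1)$.

**Lemma 9.** Let $\Psi$ be $\omega$ plus a convex function. If $\Psi(u)$ and $\Psi(v)$ are both at most $\min\Psi+D$, then

$$\|u-v\|_1\le8D+\sqrt{8D(\|u\|_1+1)} .$$

*Proof.* Let $d=v-u$ and $s=\|d\|_1$. At a point $\xi$ of the segment $[u,v]$, the second derivative of $\omega$ along $d$ is

$$\sum_i\frac{d_i^2}{|\xi_i|+1/n}\ge\frac{s^2}{\|\xi\|_1+1}\ge\frac{s^2}{\|u\|_1+1+s},$$

by Cauchy–Schwarz. So $\Psi$ at the midpoint lies below the average of its endpoint values by at least one eighth of the last quantity. Hence $s^2\le8D(\|u\|_1+1+s)$, which implies the claim. ∎

**The method.** Set

$$A_0=1/\Delta,\qquad a_t=\min\{A_t,\sqrt{nA_t/H}\},\qquad A_{t+1}=A_t+a_t .$$

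Let $T$ be the first positive index with $A_T\ge H/\varepsilon$. While $A_t\le n/H$, it doubles at each index. Afterwards $\sqrt{A_t}$ grows by at least $\frac13\sqrt{n/H}$ at each index. So

$$T=O\big(\log(2+n\Delta)+H/\sqrt{n\varepsilon}\big),$$

as stated in Theorem 5.

Start with $x_0=0$ and $\Psi_0=\omega+A_0F^*$. The additive constant is used only in the analysis. In epoch $t=0,\dots,T-1$, define

$$x(v)=\frac{A_tx_t+a_tv}{A_{t+1}},\qquad\Theta(v)=A_{t+1}f(x(v))+\big[a_tg(v)+\Psi_t(v)\big].$$

Let $l_v$ be the linearization of $f$ at $x(v)$, and put $\Psi^v=\Psi_t+a_t(l_v+g)$.

The bracket in $\Theta$ is separable. The first term has coordinate smoothness constant $a_t^2/A_{t+1}\le\Lambda:=n/H$. Run GS-q on $\Theta$ with constant $\Lambda$, starting at $v=x_t$. Stop when its model decrease satisfies

$$\delta(v)\le\delta_0:=\frac1{32n^3T^2}.$$

Then set $x_{t+1}=x(v)$ and $\Psi_{t+1}=\Psi^v$. The output is $x_T$.

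**Proof of Theorem 5.** *Accuracy.* All $x_t$ lie in $[-1,1]^n\cap\operatorname{dom}g$. We prove by induction that

$$\Psi_t\le\omega+A_tF,\qquad A_tF(x_t)\le\min\Psi_t+1+t/T,\qquad\|x_t\|_1\le11H.\tag{11}$$

These statements hold at $t=0$. The first two imply

$$A_t(F(x_t)-F^*)\le H,\qquad\Psi_t(x^*)\le\min\Psi_t+H.\tag{12}$$

Assume (11) at $t$. Let $v\in\operatorname{dom}\Theta$ be any point with $\delta(v)\le\delta_0$. Clearly $\Psi^v\le\omega+A_{t+1}F$.

The smooth part of $\Theta$ has gradient $a_t\nabla f(x(v))$, and the cube has ℓ₁ diameter $2n$. So (8), applied to $\Theta$, gives

$$\Psi^v(v)-\min\Psi^v\le n\delta_0+2n\sqrt{2\Lambda\delta_0}\le1/T.\tag{13}$$

Using (11), $F\ge l_v+g$ and the convexity of $l_v+g$,

$$\begin{aligned}\Psi^v(v)+1+t/T&\ge A_t(l_v+g)(x_t)+a_t(l_v+g)(v)\\&\ge A_{t+1}F(x(v)).\end{aligned}$$

With (13), this proves the first two parts of (11) at $t+1$ for the pair $(x(v),\Psi^v)$.

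By (12) and (13), both $x^*$ and $v$ are within $H$ of minimizing $\Psi^v$. Lemma 9 gives

$$\|v\|_1\le1+8H+4\sqrt H\le11H.\tag{14}$$

Hence $\|x(v)\|_1\le11H$, completing the induction. By (12), $F(x_T)-F^*\le\varepsilon$.

*Length of an epoch.* Let $v^*$ minimize $\Theta$. It has $\delta(v^*)=0$, so (14) applies to it. By convexity of $g$,

$$\min\Theta\ge A_{t+1}F^*-A_tg(x_t)+\min\Psi_t .$$

Also $\Theta(x_t)=A_{t+1}F(x_t)-A_tg(x_t)+\Psi_t(x_t)$. From (11), (12) and $A_{t+1}\le2A_t$,

$$\Theta(x_t)-\min\Theta\le2H+\omega(x_t)+2\le12H^2 .$$

At an inner iterate $v$, write $D=\Theta(v)-\min\Theta$ and $\delta=\delta(v)$. Lemma 9 gives

$$\|v-v^*\|_1\le8D+\sqrt{96DH}\le18\sqrt{D\max\{D,H\}} .$$

By convexity and (8),

$$D\le n\delta+18\sqrt{2\Lambda\delta D\max\{D,H\}} .$$

One of the two terms on the right is at least $D/2$. In either case,

$$\delta\ge\frac{\min\{D,H\}}{2592\,n}.$$

Each GS-q step decreases $D$ by at least $\delta$. So $D\le H$ after $O(nH)$ steps, and $D\le\delta_0$ after a further $O(n\log(H/\delta_0))$ steps. Since $\delta\le D$, the epoch has then ended. Each epoch therefore takes $O(n\log(nT))$ steps.

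*Cost of a step.* An epoch starts at $x(x_t)=x_t$ and ends at $x_{t+1}$, and each step changes one coordinate of $x(v)$. The gradient is thus evaluated along a single coordinate path.

The GS-q score of coordinate $i$ depends only on $\nabla_if(x(v))$, on $v_i$, and on the $i$-th separable summand. That summand is fixed during the epoch. The heap implementations of [19, Appendix A] therefore apply, with one $O(n)$ rebuild per epoch. For example, on a pairwise model of maximum degree $d$, the running time after initialization is $O(d\log n)$ times our bound on the number of steps. As usual for GS-q, a one-dimensional convex minimization counts as one operation.

*Strong convexity.* Return to the original scale. If the error is at most $\Delta$, restart with $R^2=2\Delta/\mu_1$ and $\varepsilon=\Delta/2$. By (10), $T=O(\sqrt{L/(n\mu_1)}\log n)$ and $\log(nT)=O(\log(L/\mu_1))$. This gives the last claim. ∎
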